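# Linear programs for Steiner cuts need nearly one flow per terminal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goemans asked whether the multicommodity flow formulation of the spanning tree polytope can be made smaller, and Pelleriti and Pokutta recently showed that it is nearly optimal. We consider the same question for undirected Steiner cuts, which underlie the standard relaxations of Steiner tree and subset TSP. In a complete graph with $k$ terminals and $n\ge k$ other vertices, $k-1$ flows express the cut constraints with $O(kn^2)$ inequalities. The best lower bound we know of is the dimension, $\Omega(n^2)$. We prove that $\Omega(kn^2/\log^2k)$ inequalities are necessary whenever $k\le n^c$, for an absolute constant $c>0$. The bound holds for arbitrary linear programs, even if they only approximate the cut constraints within a fixed factor smaller than 2. We also discuss what is missing for the case in which every vertex is a terminal.

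## 1 Introduction

Flows are the usual way of writing exponentially many cut constraints as a small linear program. We ask whether one flow per terminal is necessary. Formally, consider the complete graph on $K\cup S$, where $K$ is a set of $k\ge2$ *terminals* and $S$ is a set of $n$ *Steiner vertices*. (Standard notation is collected in Appendix A.) A *Steiner cut* is a set $\delta(U)$ where $U$ contains some but not all terminals. A *tour* is a simple cycle through all terminals. Every tour has at least two edges in every Steiner cut.

We study two kinds of linear programs. Both have one variable $x_e$ per edge and any number of auxiliary variables. The *size* of a program is its number of inequalities. Let $\alpha\ge1$.

- In an *$\alpha$-tour formulation*, the incidence vector of every tour extends to a feasible solution, and every feasible solution satisfies $x(\delta(U))\ge2/\alpha$ for every Steiner cut.
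- In an *$\alpha$-cut formulation*, the incidence vector of every Steiner cut extends to a feasible solution, and for all nonnegative edge weights, the optimum is at least $1/\alpha$ times the weight of a minimum Steiner cut.

For $\alpha=1$ and $n\ge k$, both exist with size $O(kn^2)$. For the first, fix a terminal $r$ and require that the capacities $x$ admit a flow of value 2 from $r$ to each other terminal. Flow formulations of this kind for subset TSP are studied by Letchford, Nasiri and Theis [8]. For the second, take the convex hull of the $k-1$ polyhedra for cuts between $r$ and another terminal. This gives the *Steiner cut dominant*, whose facets were studied by Conforti and Kaibel [5].

Algorithms do much better. The isolating cuts of Li and Panigrahi [9] find a minimum Steiner cut with polylogarithmically many maximum flow computations. For linear programs, we know of no comparable improvement and of no lower bound above $\Omega(n^2)$.

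The closest earlier work concerns spanning trees. Goemans asked whether the formulations of Wong [16] and Martin [10], which have size $O(N^3)$ for $K_N$, are optimal (see [1]). Khoshkhah and Theis [7] showed that rectangle covering cannot prove more than $O(N^2\log N)$. Pelleriti and Pokutta [13] recently proved $\Omega(N^3/\log^7N)$. Spanning trees are described by *directed* cuts. Undirected cut polyhedra are sections of directed ones, so they inherit upper bounds but need not inherit lower bounds. We prove a lower bound for undirected cuts:

**Theorem 1.** *There are absolute constants $c_0,c_1>0$ such that the following holds. Let $0<\gamma\le1$, $\alpha=2/(1+\gamma)$ and $n\ge(k/\gamma)^{c_1}$. Then every $\alpha$-tour formulation and every $\alpha$-cut formulation has size at least*
$$c_0\,\frac{kn^2}{\log^2(k/\gamma)}.$$

Taking $\gamma=1$ shows that the flow formulations are optimal up to a factor $O(\log^2k)$:

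**Corollary 2.** *For $2\le k\le n^{1/c_1}$, the Steiner cut dominant and the polyhedron*
$$\{x\ge0:\ x(\delta(U))\ge2\text{ for all Steiner cuts}\}$$
*have extension complexity $\Omega(kn^2/\log^2k)$ and $O(kn^2)$.*

The second polyhedron is the cut relaxation of subset TSP and, after scaling, the undirected cut relaxation of Steiner tree. With $k=\lfloor n^{1/c_1}\rfloor$, both polyhedra need $n^{2+\Omega(1)}$ inequalities.

Our value of $c_1$ is large, and the proof needs Steiner vertices in an essential way. In particular, we do not settle the case $S=\emptyset$, which is the Held–Karp relaxation of TSP; see Section 4.2.

Two of our tools come from earlier work. Approximating the terms of a nonnegative factorization by functions of few variables, and then planting an instance at random, is due to Chan, Lee, Raghavendra and Steurer [4]. Applying the Borsuk–Ulam theorem to chains of disjoint sets is standard in proofs of Kneser's conjecture [11].

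## 2 Analyzing linear formulations

We start from Yannakakis's factorization argument [17], in the form for approximate formulations [3]. The proof is in Appendix B.

**Lemma 3.** *If there is an $\alpha$-tour or $\alpha$-cut formulation of size $R-1$, then there are nonnegative functions $a_1,\dots,a_R$ and $b_1,\dots,b_R$ such that, for every Steiner cut $\delta(U)$ and tour $C$,*
$$|C\cap\delta(U)|-1-\gamma=\sum_{g=1}^Ra_g(U)\,b_g(C).\tag{1}$$

Fix such a factorization and a terminal $r$. Let $\mathcal A$ be the family of nonempty subsets of $K\setminus\{r\}$, which we call *rows*. We only use sets $U=A\cup Y$ with $A\in\mathcal A$ and $Y\subseteq S$. Identifying $Y$ with a point of $\{0,1\}^S$, we regard $a_{g,A}(Y)=a_g(A\cup Y)$ as a function on the cube.

If $a_g$ vanishes on all these sets, we replace $b_g$ by zero. Otherwise we rescale the pair so that the maximum of $a_g$ on these sets is 1. Then $0\le a_{g,A}\le1$ and, by Equation (1), $b_g(C)\le|C|$.

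**Parameters.** Let $q=\lceil q_0k/\gamma\rceil$ for a sufficiently large absolute constant $q_0$, and put
$$\eta=q^{-5},\qquad T=q^8,\qquad \ell=2q^{14},\qquad D=\frac{64R\ln^2(3\ell^3)}{n(n-1)}.$$
Since $k/\gamma\ge2$, we can choose $c_1$ so that $n\ge\ell^{31}$. We will show that $D>(k-1)/6$, which gives Theorem 1. We may therefore assume that $D\le k$, and in particular that $R\le kn^2$.

For $f:\{0,1\}^S\to[0,1]$, let $m(f)$ be its mean and let $\hat f(Z)$ be its Fourier coefficients. We use the level-two inequality [12], whose short proof is also in Appendix B.

**Lemma 4.** *If $m=m(f)>0$, then $\sum_{|Z|\le2}\hat f(Z)^2\le8m^2\ln^2(3/m)$.*

### 2.1 Flux and leakage

An *arc* is an ordered pair $e=(u,v)$ of distinct Steiner vertices. We write $\mathbb E_e$ for the average over all arcs. For bits $i,j$, let $f^e(ij)$ be the mean of $f$ given $Y_u=i$ and $Y_v=j$. The *flux* and the *leakage* of $f$ on $e$ are
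$$\psi_e(f)=\tfrac12\bigl(f^e(01)-f^e(10)\bigr),\qquad \omega_e(f)=f^e(00)+f^e(11).$$
A function with little leakage is concentrated on the sets that cut $e$, and its flux records the direction in which they cut it. Directly from the definitions,
$$|\psi_e(f)|\le2m(f),\qquad 0\le\omega_e(f)\le4m(f),\qquad \hat f(\{u,v\})=\tfrac12\omega_e(f)-m(f).\tag{2}$$

For $\beta\in[0,2\ell]^R$ and $\theta:\mathcal A\to\mathbb R$, define
$$\operatorname{err}_e(\beta,\theta;A)=\Bigl|\theta(A)-\sum_g\beta_g\psi_e(a_{g,A})\Bigr|+\sum_g\beta_g\omega_e(a_{g,A}).$$
This is convex in $(\beta,\theta)$. For a probability distribution $\mu$ on $\mathcal A$, let
$$\operatorname{cost}_\mu(\theta,e)=\min_{\beta\in[0,2\ell]^R}\ \mathbb E_{A\sim\mu}\operatorname{err}_e(\beta,\theta;A).$$
Thus the cost is small if the factorization can produce the flux $\theta$ on $e$ with little leakage.

Write $\|\theta\|_\mu=\mathbb E_{A\sim\mu}|\theta(A)|$, and let $\operatorname{dist}_\mu$ be the corresponding distance. The cost is 1-Lipschitz in $\theta$ for this distance. Taking $\beta=0$ shows that it is at most $\|\theta\|_\mu$. We also write $\bar a_g=\mathbb E_{A\sim\mu}\,a_{g,A}$.

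The next lemma says that a typical arc can only carry fluxes that are close to a space of dimension about $D$.

**Lemma 5.** *For every $\mu$ there are subspaces $W_e\subseteq\mathbb R^{\mathcal A}$ and numbers $\lambda_e\ge0$, with $\mathbb E_e\dim W_e\le D$ and $\mathbb E_e\lambda_e\le1/\ell$, such that for all $\theta$ and $e$,*
$$\operatorname{dist}_\mu(\theta,W_e)\le2\operatorname{cost}_\mu(\theta,e)+\lambda_e.$$

*Proof.* Let $m_g=m(\bar a_g)$. We say that $g$ is *tied* to $e$ if $m_g>0$ and $\omega_e(\bar a_g)\le m_g$. In that case, by Equation (2), the Fourier coefficient of $\bar a_g$ at the two ends of $e$ has absolute value at least $m_g/2$. By Lemma 4, $g$ is tied to at most $64\ln^2(3/m_g)$ arcs.

Let $W_e$ be spanned by the functions $A\mapsto\psi_e(a_{g,A})$ for those $g$ tied to $e$ that have $m_g\ge\ell^{-3}$. Then $\mathbb E_e\dim W_e\le D$. Let $\lambda_e$ be $4\ell$ times the sum of $m_g$ over the remaining $g$ tied to $e$. Since $m\ln^2(3/m)$ is increasing on $(0,\ell^{-3}]$, we have $\mathbb E_e\lambda_e\le4\ell\cdot\ell^{-3}D\le1/\ell$.

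Let $\beta$ attain $\operatorname{cost}_\mu(\theta,e)$. From $\sum_g\beta_g\psi_e(a_{g,A})$, delete the terms that were not used to span $W_e$. By Equation (2), the term of $g$ has norm at most $2\beta_gm_g$. The deleted terms tied to $e$ therefore have total norm at most $\lambda_e$. Every untied term has $m_g\le\omega_e(\bar a_g)$, so these terms have total norm at most $2\sum_g\beta_g\omega_e(\bar a_g)$. The lemma follows. ∎

## 3 Almost all arcs can carry the same flux

We order the terminals along a path and close the path into a tour with a long random path of Steiner vertices. On a prefix of the terminal order, the flux along the Steiner path must have one sign. On a suffix, it must have the other. We show that, on every row, the flux changes very little along the Steiner path, so many random arcs carry almost the same flux. By Lemma 5, this is only possible if a single flux can be carried by almost all arcs.

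### 3.1 Definitions: signed orders and their tours

A *signed order* is a vector $y\in\mathbb R^K$ with $y_r=0$ and $\|y\|_\infty=1$. For $0\le z<1$, let
$$A_z^+=\{t\in K:y_t>z\},\qquad A_z^-=\{t\in K:y_t<-z\}.$$
The nonempty sets $A_z^+$ are the *positive rows* of $y$, and the nonempty sets $A_z^-$ are its *negative rows*. Let $\Theta_y$ be the box of functions $\theta:\mathcal A\to[-k,k]$ with $\theta\ge\gamma$ on positive rows and $\theta\le-\gamma$ on negative rows. The goal of this section is:

**Theorem 6.** *For every signed order $y$ there is $\theta_y\in\Theta_y$ such that $\mathbb E_e\operatorname{cost}_\mu(\theta_y,e)\le60\eta$ for every distribution $\mu$ on $\mathcal A$.*

Fix $y$ and, until the last step of the proof, fix $\mu$.

**The random tour.** Number the terminals $t_1,\dots,t_k$ by nonincreasing value of $y$. Positive rows are proper prefixes of this order and negative rows are proper suffixes.

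Choose $\ell/2$ independent uniform arcs and concatenate them into a sequence $\pi=(v_1,\dots,v_\ell)$. Let $e_i=(v_i,v_{i+1})$, so that the chosen arcs are those with odd $i$. If the $v_i$ are distinct, let $C$ be the tour $t_k,\dots,t_1,v_1,\dots,v_\ell,t_k$ and write $b_g=b_g(C)$. Then $b_g\le k+\ell\le2\ell$.

For a row $A$, the left side of Equation (1) depends on $Y$ only through the bits $\sigma_i=Y_{v_i}$. It equals
$$s_A(\sigma)=\kappa(A)+\bigl[\sigma_1\ne[t_1\in A]\bigr]+\nu(\sigma)+\bigl[\sigma_\ell\ne[t_k\in A]\bigr]-1-\gamma,\tag{3}$$
where $\kappa(A)\le k-1$ counts the edges $t_jt_{j+1}$ cut by $A$, and $\nu(\sigma)$ counts the indices $i$ with $\sigma_i\ne\sigma_{i+1}$. In particular, $s_A$ has degree at most two and
$$s_A(\sigma)\le k+\nu(\sigma)\le2\ell.\tag{4}$$

**Heavy sets.** Let $\tau=1/(4\ell^4)$. A set $Z\subseteq S$ of size one or two is *heavy* for $f$ if $|\hat f(Z)|>\tau\,(m(f)+1/R)$. Let $V(f)$ be the union of the heavy sets.

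We say that $\pi$ is *regular* if its vertices are distinct and each $V(\bar a_g)$ contains at most two of them. We say that $\pi$ is *good for $A$* if, in addition, each $V(\bar a_g)\cup V(a_{g,A})$ contains at most two of them.

### 3.2 Handling one tour

**Claim 7.** *For every row $A$, the probability that $\pi$ is not good for $A$ is at most $\ell^{-2}$.*

*Proof.* If $f$ has a heavy set, then $m(f)>\tau/R$, because $|\hat f(Z)|\le m(f)$. Lemma 4 then gives $|V(f)|\le16\tau^{-2}\ln^2(3R/\tau)=O(\ell^8\log^2n)$.

Three given positions of $\pi$ all fall in a fixed set of size $H$ with probability at most $(H/n)^3$. A vertex is repeated with probability at most $\ell^2/n$. Summing over the triples of positions and the $R\le kn^2$ indices, the failure probability is $O(k\ell^{27}\log^6n/n)$. This is at most $\ell^{-2}$, since $k\le\ell$, $n\ge\ell^{31}$ and $q_0$ is large. ∎

The next claim lets us replace each term of the factorization by a nonnegative function of at most two bits.

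**Claim 8.** *Suppose that the vertices of $\pi$ are distinct. Let $(f_g)_g$ be either $(\bar a_g)_g$ or $(a_{g,A})_g$ for a row $A$, and let $h=\sum_gb_gf_g$. For each $g$, suppose that $I_g$ is a set of at most two vertices of $\pi$ that contains $V(f_g)\cap\pi$. Let $p_g$ be the conditional expectation of $f_g$ given the bits in $I_g$. Then:*

1. *$\sum_gb_gp_g(\sigma)\le h(\sigma)+1/\ell$ for every $\sigma$.*
2. *For every pair $Z$ of vertices of $\pi$, the function $P_Z=\sum_{g:I_g=Z}b_gp_g$ satisfies*
$$\bigl|P_Z(01)+P_Z(10)-P_Z(00)-P_Z(11)-2\,[Z\text{ is an edge of }\pi]\bigr|\le4\ell^{-3}.$$

*Proof.* The function $h$ is $s_A$ or an average of such functions. Hence $h-\sum_gb_gp_g$ has degree at most two and depends only on $\sigma$. For $Z\subseteq\pi$ with $|Z|\le2$, its coefficient at $Z$ is
$$\sum_{g:\,Z\not\subseteq I_g}b_g\hat f_g(Z).$$
This sum is empty for $Z=\emptyset$. Otherwise $Z$ is not heavy for any $f_g$ in the sum, so the absolute value of the sum is at most
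$$\tau\Bigl(\sum_gb_gm(f_g)+\frac1R\sum_gb_g\Bigr)\le\tau(2\ell+2\ell)=\ell^{-3}.$$
There are at most $\ell^2$ such sets $Z$, which proves (1).

For a pair $Z$, only the $p_g$ with $I_g=Z$ have a coefficient at $Z$. By Equation (3), $\hat h(Z)$ is $-1/2$ if $Z$ is an edge of $\pi$ and $0$ otherwise. This proves (2). ∎

**Bounding the leakage.** Suppose that $\pi$ is regular. For $1\le i<\ell$, let $\mathcal C_i$ consist of the $g$ with $V(\bar a_g)\cap\pi=\{v_i,v_{i+1}\}$. Let $\mathcal O$ consist of all other indices. These classes do not depend on the row. Define
$$F_i(A)=\sum_{g\in\mathcal C_i}b_g\psi_{e_i}(a_{g,A}),\qquad L_i(A)=\sum_{g\in\mathcal C_i}b_g\omega_{e_i}(a_{g,A}),\qquad M(A)=\sum_{g\in\mathcal O}b_gm(a_{g,A}).$$

**Claim 9.** *If $\pi$ is regular, then $\mathbb E_{A\sim\mu}\bigl[\sum_iL_i(A)+2M(A)\bigr]\le3k$.*

*Proof.* Apply Claim 8 to $(\bar a_g)_g$ with $I_g=V(\bar a_g)\cap\pi$. Part (1) at the two constant patterns, together with Equation (4), gives
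$$\sum_gb_g\bigl(p_g(\mathbf 0)+p_g(\mathbf 1)\bigr)\le2k+2/\ell.$$
We split the left side according to $I_g$.

- The class $\mathcal C_i$ contributes exactly $\mathbb E_\mu L_i$.
- An index with $|I_g|\le1$ contributes exactly $2b_gm(\bar a_g)$.
- For a pair $Z$ that is not an edge of $\pi$, the indices with $I_g=Z$ contribute $P_Z(00)+P_Z(11)$. By part (2), this is at least $2m(P_Z)-2\ell^{-3}$.

There are fewer than $\ell^2/2$ pairs. So the expectation in the claim is at most $2k+3/\ell\le3k$. ∎

**Bounding the variation of the flux.** Split the odd indices $1,3,\dots,\ell-1$ into $w=\ell/(2T)=q^6$ *blocks* of $T$ consecutive odd indices. For a block $Q$, let $\operatorname{osc}_Q(A)=\max_{i,j\in Q}|F_i(A)-F_j(A)|$.

**Claim 10.** *Suppose that $\pi$ is good for $A$. There are numbers $\varepsilon_i\ge0$ with $\sum_i\varepsilon_i\le2M(A)+2\ell^{-2}$ such that:*

1. *$|F_i(A)|\le k$ for all $i$.*
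2. *If $A$ is positive, then $F_i(A)\ge\gamma-\varepsilon_i-1/\ell$. If $A$ is negative, then $F_i(A)\le-\gamma+\varepsilon_i+1/\ell$.*
3. *$\sum_Q\operatorname{osc}_Q(A)\le2k+2+4M(A)$.*

*Proof.* Apply Claim 8 to $(a_{g,A})_g$ with $I_g=(V(\bar a_g)\cup V(a_{g,A}))\cap\pi$. Every $g\in\mathcal C_i$ has $I_g=\{v_i,v_{i+1}\}$, and every other index with this $I_g$ lies in $\mathcal O$. Let $M_i$ be the contribution of these other indices to $M(A)$, so that $\sum_iM_i\le M(A)$.

Let $h_i=\sum_{g\in\mathcal C_i}b_gp_g$ and $H_i=(h_i(01)+h_i(10))/2$. Writing $F_i$ for $F_i(A)$, we have
$$h_i(01)=H_i+F_i,\qquad h_i(10)=H_i-F_i.$$
Claim 8(2) gives $2H_i+4M_i\ge2-4\ell^{-3}$. That is, $H_i\ge1-\varepsilon_i$ for $\varepsilon_i=2M_i+2\ell^{-3}$. Since every $p_g$ is nonnegative, Claim 8(1) gives
$$\sum_{i:\,\sigma_i\ne\sigma_{i+1}}h_i(\sigma_i\sigma_{i+1})\le s_A(\sigma)+1/\ell\qquad\text{for every }\sigma.\tag{5}$$

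For (1), take the two patterns whose only change is at $i$. By Equations (4) and (5), both $h_i(01)$ and $h_i(10)$ lie in $[0,2k]$, so $|F_i|\le k$.

For (2), a positive row contains $t_1$, misses $t_k$ and has $\kappa(A)=1$. Hence the pattern $1^i0^{\ell-i}$ has $s_A=1-\gamma$, and Equation (5) gives $H_i-F_i\le1-\gamma+1/\ell$. Now use $H_i\ge1-\varepsilon_i$. For a negative row, use the pattern $0^i1^{\ell-i}$ in the same way.

For (3), take any indices $i_1<j_1<i_2<j_2<\dots<i_p<j_p$. Let $\sigma$ start with 1 and change exactly at these indices. Equations (4) and (5) give
$$\sum_{x=1}^p\bigl(H_{i_x}-F_{i_x}+H_{j_x}+F_{j_x}\bigr)\le k+2p+1/\ell.$$
Therefore
$$\sum_{x=1}^p(F_{j_x}-F_{i_x})\le k+1/\ell+\sum_i\varepsilon_i\le k+1+2M(A).$$
The complementary pattern gives the same bound for $\sum_x(F_{i_x}-F_{j_x})$. In each block, choose $i<j$ attaining the oscillation. Apply the first bound to the blocks with $F_j\ge F_i$ and the second to the others. ∎

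### 3.3 From one block to all arcs

**Lemma 11.** *If $e^1,\dots,e^T$ are independent uniform arcs, then*
$$\mathbb E\Bigl[\min_{\theta\in\Theta_y}\ \max_{1\le j\le T}\operatorname{cost}_\mu(\theta,e^j)\Bigr]\le\eta.$$

*Proof.* For a block $Q$, let $X_Q=\min_{\theta\in\Theta_y}\max_{i\in Q}\operatorname{cost}_\mu(\theta,e_i)$. Each $X_Q$ is distributed as the random variable in the lemma. We bound $\mathbb E\sum_QX_Q$.

Suppose first that $\pi$ is regular. Let $\beta^i$ agree with $b$ on $\mathcal C_i$ and be zero elsewhere. For a block $Q$ with first index $i_0$, define $\theta^Q\in\Theta_y$ by moving each value $F_{i_0}(A)$ to the nearest value that $\Theta_y$ allows at $A$. Then
$$\sum_QX_Q\le\mathbb E_{A\sim\mu}\,\Sigma(A),\qquad\text{where }\ \Sigma(A)=\sum_Q\max_{i\in Q}\operatorname{err}_{e_i}(\beta^i,\theta^Q;A).$$

If $\pi$ is good for $A$, then by Claim 10(1) and (2), the error for $i\in Q$ is at most $\operatorname{osc}_Q(A)+\varepsilon_{i_0}+1/\ell+L_i(A)$. Summing over the blocks and using Claim 10(3),
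$$\Sigma(A)\le2k+3+6M(A)+\sum_iL_i(A).$$
If $\pi$ is not good for $A$, then Equations (2) and (4) bound each error by $13\ell$, so $\Sigma(A)\le13\ell w\le\ell^2$.

If $\pi$ is not regular, then it is good for no row, and $\sum_QX_Q\le wk\le\ell^2$. Combining these cases with Claims 7 and 9,
$$\mathbb E\sum_QX_Q\le2k+3+9k+1\le14k.$$
Dividing by $w=q^6$ gives a bound of $14k/q^6\le\eta$. ∎

Since $T$ is much larger than the dimension of a typical $W_e$, the arcs of a block cannot agree by accident.

**Lemma 12.** *There is $\theta\in\Theta_y$ with $\mathbb E_e\operatorname{cost}_\mu(\theta,e)\le60\eta$.*

*Proof.* Take $W_e$ and $\lambda_e$ from Lemma 5. Call $\theta\in\Theta_y$ a *witness* for $e^1,\dots,e^T$ if its cost on each of these arcs is at most $8\eta$. By Markov's inequality, each of the following events has probability at least $7/8$:

- a witness exists;
- $\dim W_{e^1}\le8k$;
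- $\lambda_{e^1}\le8\eta$.

We can therefore fix an arc $e^1$ that satisfies the last two conditions and for which a witness exists with probability at least $5/8$ over $e^2,\dots,e^T$.

By Lemma 5, every witness lies in
$$\Theta'=\{\theta\in\Theta_y:\operatorname{dist}_\mu(\theta,W_{e^1})\le24\eta\}.$$
Let $\mathcal N$ be a maximal subset of $\Theta'$ whose pairwise distances exceed $50\eta$. Replace each point of $\mathcal N$ by a nearest point of $W_{e^1}$. The resulting points have norm at most $2k$ and pairwise distances greater than $2\eta$. Comparing volumes in $W_{e^1}$, modulo the functions of norm zero, gives
$$|\mathcal N|\le(1+2k/\eta)^{8k}.$$
Whenever a witness exists, some member of $\mathcal N$ is within $50\eta$ of it, and so has cost at most $58\eta$ on all of $e^2,\dots,e^T$.

Suppose that every member of $\mathcal N$ had cost greater than $58\eta$ on more than an $\eta/k$ fraction of the arcs. Then a witness would exist with probability at most
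$$(1+2k/\eta)^{8k}\exp\bigl(-(T-1)\eta/k\bigr)<\tfrac12.$$
Here we used $T\eta/k\ge q^2$ and $8k\ln(1+2k/\eta)=O(q\log q)$. This contradicts the choice of $e^1$.

So some $\theta\in\mathcal N$ has cost at most $58\eta$ on all but an $\eta/k$ fraction of the arcs. Its cost on every arc is at most $k$, so its average cost is at most $59\eta$. ∎

It remains to remove the dependence of $\theta$ on $\mu$.

*Proof of Theorem 6.* Consider the function
$$\mathbb E_{A\sim\mu}\,\mathbb E_e\operatorname{err}_e(\beta^e,\theta;A),$$
where $\theta\in\Theta_y$ and there is one vector $\beta^e\in[0,2\ell]^R$ for each arc. It is continuous, convex in $(\theta,(\beta^e)_e)$ and linear in $\mu$, and both domains are compact and convex. By the minimax theorem [15], the minimum over $(\theta,(\beta^e)_e)$ and the maximum over $\mu$ can be exchanged.

By Lemma 12, the minimum is at most $60\eta$ for every $\mu$. Hence one choice of $(\theta,(\beta^e)_e)$ achieves this bound for all $\mu$. Let $\theta_y$ be its first component. ∎

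## 4 The formulation with $k-1$ flows is nearly optimal

We now choose $k-1$ signed orders whose common fluxes are linearly independent. A typical arc can carry all of them, so its space $W_e$ must have large dimension.

**Separating functionals.** For a signed order $y$ and $f:\mathcal A\to\mathbb R$, put $f(\emptyset)=0$ and define
$$\phi_y(f)=\int_0^1\bigl(f(A_z^+)-f(A_z^-)\bigr)\,dz.$$
This is a linear functional $\sum_A\phi_y(A)f(A)$. Its coefficients are positive on positive rows, negative on negative rows and zero elsewhere. Since $\|y\|_\infty=1$,
$$1\le\sum_A|\phi_y(A)|\le2,\qquad\text{and}\qquad\phi_y(\theta)\ge\gamma\ \text{ for all }\theta\in\Theta_y.\tag{6}$$

**Lemma 13.** *For any $k-2$ or fewer functions $f_1,f_2,\ldots$ on $\mathcal A$, there is a signed order $y$ with $\phi_y(f_i)=0$ for all $i$.*

*Proof.* The signed orders form the boundary of a cube of dimension $k-1$, which is a centrally symmetric sphere of dimension $k-2$. The map $y\mapsto\phi_y(f)$ is odd. It is also continuous: changing $y$ by at most $\xi$ in each coordinate changes the sets $A_z^\pm$ only for $z$ in a set of measure $O(k\xi)$. The Borsuk–Ulam theorem [11] states that every continuous odd map from this sphere to $\mathbb R^{k-2}$ has a zero. ∎

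### 4.1 Bounding the size

We can now prove Theorem 1. Let $d=k-1$. For $j=1,\dots,d$ in turn, use Lemma 13 to choose $y_j$ with $\phi_{y_j}(\theta_i)=0$ for all $i<j$, and let $\theta_j=\theta_{y_j}$ be given by Theorem 6.

The $d\times d$ matrix $N$ with entries $N_{ji}=\phi_{y_j}(\theta_i)$ is triangular. By Equation (6), its diagonal entries are at least $\gamma$ and all its entries have absolute value at most $2k$. Hence
$$|\det N|\ge\gamma^d,\qquad\|N\|\le2k^2.\tag{7}$$

**Approximating $N$ by a matrix of small rank.** Let $\mu(A)$ be proportional to $\sum_j|\phi_{y_j}(A)|$. By Equation (6),
$$\sum_j|\phi_{y_j}(f)|\le2k\|f\|_\mu\qquad\text{for every }f.\tag{8}$$
Theorem 6 applies to this $\mu$, even though $\mu$ was chosen after the $\theta_i$. Together with Lemma 5, it gives
$$\mathbb E_e\sum_{i=1}^d\operatorname{dist}_\mu(\theta_i,W_e)\le d\,(120\eta+1/\ell)\le121k\eta.$$

By Markov's inequality, some arc $e$ has both $\dim W_e\le3D$ and $\sum_i\operatorname{dist}_\mu(\theta_i,W_e)\le363k\eta$. Let $\theta_i'$ be a point of $W_e$ nearest to $\theta_i$, and put $N'_{ji}=\phi_{y_j}(\theta_i')$. The rank of $N'$ is at most $3D$. By Equation (8),
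$$\|N-N'\|\le\sum_{i,j}|N_{ji}-N'_{ji}|\le726k^2\eta<\frac{\gamma^2}{2k^2}.$$
The last inequality holds because $\eta=q^{-5}$ and $q\ge q_0k/\gamma$.

**Total size of the formulation.** Suppose that $N'$ has rank at most $d/2$. Then at least $d/2$ singular values of $N$ are at most $\|N-N'\|$, and the others are at most $2k^2$. So
$$|\det N|<\Bigl(2k^2\cdot\frac{\gamma^2}{2k^2}\Bigr)^{d/2}=\gamma^d,$$
which contradicts Equation (7). Therefore $3D>(k-1)/2$, that is,
$$R>\frac{(k-1)\,n(n-1)}{384\ln^2(3\ell^3)}.$$
Since $\ln(3\ell^3)=O(\log(k/\gamma))$ and the formulation has size $R-1$, Theorem 1 follows. ∎

### 4.2 Toward the Held–Karp relaxation

The main obstacle when $S=\emptyset$ is Equation (3). A Steiner vertex that is not on the tour can be put on either side of a cut at no cost. This is what lets us average over $Y$ while keeping the slack of a positive or negative row below 1. If every vertex is a terminal, the same averaging creates slack linear in the number of vertices, and Claims 9 and 10 no longer give useful bounds. We expect that the Held–Karp relaxation needs nearly cubic size, but our argument does not show this.

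The restriction $\alpha<2$ enters through Claim 10(2). A positive row already cuts one edge between terminals. When $\alpha\ge2$, that edge alone satisfies the relaxed constraint, so nothing forces the sign of the flux. We leave open whether substantially smaller formulations exist for a larger constant $\alpha$.

## A Notation

For a vertex set $U$, $\delta(U)$ is the set of edges with exactly one end in $U$. For an edge set $F$, $x(F)=\sum_{e\in F}x_e$. We identify a tour with its edge set. The bracket $[\,\cdot\,]$ is 1 if the enclosed statement holds and 0 otherwise.

The Steiner cut dominant is the convex hull of the incidence vectors of Steiner cuts plus the nonnegative orthant. The extension complexity of a polyhedron is the smallest size of a linear program whose feasible region projects onto it. Equations are not counted.

Means and norms on $\{0,1\}^S$ refer to the uniform measure, and $\hat f(Z)=\mathbb E_Y\bigl[f(Y)(-1)^{\sum_{v\in Z}Y_v}\bigr]$. Conditioning on the bits in $I$ keeps exactly the Fourier coefficients with $Z\subseteq I$.

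For a matrix, $\|\cdot\|$ is the spectral norm. If $N'$ has rank $\rho$, then all but the $\rho$ largest singular values of $N$ are at most $\|N-N'\|$ [6].

## B Omitted Proofs

*Proof of Lemma 3.* We use the affine form of Farkas' lemma [14]: if an affine function is nonnegative on the nonempty feasible region of a linear program, then on that region it equals a nonnegative constant plus a nonnegative combination of the slacks of the inequalities.

For an $\alpha$-tour formulation, apply this to $x(\delta(U))-2/\alpha$. The multipliers and the constant are the $R$ numbers $a_g(U)$. For each tour $C$, fix a feasible solution that extends its incidence vector. Its $R-1$ slacks and the number 1 are the $b_g(C)$. Since $2/\alpha=1+\gamma$, this gives Equation (1).

For an $\alpha$-cut formulation, give weight 1 to the edges of a tour $C$ and weight 0 to all other edges. Every Steiner cut has weight at least 2, so $x(C)-2/\alpha$ is nonnegative on the feasible region. Now argue as above, with the roles of tours and cuts exchanged. ∎

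*Proof of Lemma 4.* Let $p$ be the part of $f$ of degree at most two. Bonami's hypercontractive inequality [2, 12] gives $\|p\|_s\le(s-1)\|p\|_2$ for all $s\ge2$. Since $0\le f\le1$, Hölder's inequality gives
$$\|p\|_2^2=\mathbb E[fp]\le m^{1-1/s}\|p\|_s\le m^{1-1/s}(s-1)\|p\|_2.$$
Take $s=2+\ln(1/m)$. Then $m^{-1/s}\le\exp(1)$ and $s-1\le\ln(3/m)$. Hence $\|p\|_2^2\le\exp(2)\,m^2\ln^2(3/m)\le8m^2\ln^2(3/m)$. ∎
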